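\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\ra}{\longrightarrow}
\newcommand{\Cotor}{\textup{Cotor}}
\newcommand{\gr}{\textup{gr}\,}
\newcommand{\Rbar}{\overline{R}}

\title[Transgressive actions]{The Halperin--Carlsson inequality for transgressive actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G = (\Z/p)^r$ act on a finite complex $X$ with isotropy of rank at most $d$. We prove the inequality $\dim H^*(X;\F_p) \geq 2^{r-d}$ at every prime, and its rational analogue for tori, when the action is trivial on cohomology and the cohomology is generated by transgressive classes. This gives the rank conjecture for such actions on products of spheres of arbitrary dimensions. The proof shows that the quotient of $H^*(X)$ by the equivariant classes is a Hopf algebra, and that the cohomology of this Hopf algebra controls the growth of $H^*(BG)$.
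\end{abstract}

\maketitle

\parskip 0ex
\tableofcontents
\parskip 2ex

\section{Introduction.}

A finite complex with a large free group action is expected to have a large amount of cohomology. To make this precise, let $G$ and the coefficient field $k$ be one of the two pairs
\[ G = (\Z/p)^r, \quad k = \F_p \qquad \textup{or} \qquad G = (S^1)^r, \quad k = \Q. \]
Let $X$ be a connected finite $G$-CW complex, and let $d$ be the largest rank of an isotropy group. For a subgroup of a torus, rank means dimension. The expected inequality is
\begin{equation}\label{eq:hc}
\dim H^*(X;k) \geq 2^{r-d}.
\end{equation}
When $d = 0$ this is known as the Halperin--Carlsson conjecture \cite{halperin}, \cite{carlsson86}. It contains the older rank conjecture, that a free action of $(\Z/p)^r$ on a product of spheres requires at least $r$ spheres.

VandeBogert has recently settled the case $p = 2$ \cite{vandebogert}. His argument takes place in the category of chain complexes. In every other characteristic, Iyengar and Walker have shown that the corresponding statement about chain complexes is false \cite{iw}, so a proof has to use more of the space $X$. At odd primes, the rank conjecture for spheres of equal dimension is due to Carlsson \cite{carlsson82}, Browder \cite{browder}, and Adem and Browder \cite{adem_browder}. For spheres of different dimensions, Hanke proved it when $p > 3\dim X$ \cite{hanke}, and Okutan and Yal\c{c}\i n when the dimensions are large compared to their differences \cite{okutan_yalcin}. The book of Allday and Puppe \cite{allday_puppe} contains many further cases, including the rational inequality for spaces with the hard Lefschetz property.

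In this paper we make no assumption about the prime or the dimensions, and instead make one about the Serre spectral sequence of the Borel fibration
\[ X \ra X_{hG} \ra BG. \]
We call the action \emph{transgressive} if $G$ acts trivially on $H^*(X)$ and this algebra is generated by transgressive classes. When $k = \F_p$ we allow Steenrod operations to be used in generating it. The generators may lie in any degrees and satisfy any relations. Notice that this does not determine the spectral sequence. Once the generators have transgressed, one is left with a form of Koszul homology, which may have new indecomposables that support longer differentials.

Write $H^*_G(X)$ for the cohomology of $X_{hG}$. Our main result is the following.

\begin{thm}\label{intro_main}
The inequality \eqref{eq:hc} holds for every transgressive action. More precisely, $H^*(X)$ is free over the image of $H^*_G(X)$, the quotient
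\[ \Sigma = H^*(X) \otimes_{H^*_G(X)} k \]
is a Hopf algebra, and $\dim \Sigma$ has at least $r-d$ prime factors, counted with multiplicity.
\end{thm}

\begin{cor}\label{intro_spheres}
Let $p$ be odd, and suppose $X$ has the mod $p$ cohomology ring of a product of spheres, exactly $q$ of which have odd dimension. Then $r - d \leq q$ for every transgressive action of $(\Z/p)^r$.
\end{cor}

The proof uses a weaker hypothesis than transgression, given in Definition \ref{df:dlh}. It can often be checked from the cohomology of $X$, without looking at the action.

\begin{thm}\label{intro_rings}
Suppose that $H^*(X)$ satisfies one of the following conditions.
\begin{enumerate}
\item It is generated by its elements of lowest positive degree, using products and, when $k = \F_p$, Steenrod operations.
\item It has no nonzero derivation of negative degree with image in $H^{>0}(X)$.
\end{enumerate}
Then the conclusions of Theorem \ref{intro_main} hold for every action that is trivial on $H^*(X)$.
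\end{thm}

The first condition covers products of lens spaces of any dimensions, and their products with any space whose cohomology is generated in degree one. The second covers algebras with the hard Lefschetz property over $k$, under a mild restriction on the dimension. When $p$ is odd and products alone generate $H^*(X)$ from a single degree, the bare inequality for free actions can also be deduced from the Euler characteristic and the known lower bound on the number of nonzero cohomology groups (\cite{browder}, \cite{allday_puppe}). Even there, the Hopf algebra gives a much stronger restriction:

\begin{cor}\label{intro_polynomial}
Let $p$ be odd. Under the hypotheses of Theorem \ref{intro_main} or \ref{intro_rings}, the mod $p$ Poincar\'e polynomial of $X$ is divisible in $\Z[t]$ by a product of $r-d$ polynomials of the forms
\[ 1 + t^m \quad (m \textup{ odd}), \qquad 1 + t^m + \ldots + t^{(p-1)m} \quad (m > 0 \textup{ even}). \]
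If equality holds in \eqref{eq:hc}, then $H^*(X)$ is an exterior algebra on $r-d$ classes of odd degree.
\end{cor}

Setting $t = -1$ recovers the familiar fact that $p^{r-d}$ divides the Euler characteristic, while setting $t = 1$ gives \eqref{eq:hc}.

We do not prove the Halperin--Carlsson conjecture or the rank conjecture in general. The extra structure that we find is absent for some actions, as we explain in Remark \ref{rmk:limits}.

Like Walker \cite{walker} and VandeBogert \cite{vandebogert}, we study the square of our object. They use the involution that exchanges the two factors. We use instead that $(X \times X)_{hG}$ is the space of arrows in a groupoid with classifying space $BG$. Under our hypothesis its cohomology is a Hopf algebroid, and we analyze this with methods borrowed from the Adams--Novikov spectral sequence: a filtration of comodules in the style of Landweber \cite{landweber}, and a change of rings in the style of Miller and Ravenel \cite{miller_ravenel}. We never compute the later differentials in the Borel fibration.

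Section \ref{sec:review} recalls what we need about Hopf algebroids and finite Hopf algebras. In section \ref{sec:fibration} we build the Hopf algebra of a fibration and use it to bound the cohomology of the base. In section \ref{sec:actions} we return to group actions and prove the results stated above.

\section{Review of Hopf algebroids and finite Hopf algebras.}\label{sec:review}

The material in this section is standard. Throughout, $k$ is $\F_p$ or $\Q$, and all cohomology has coefficients in $k$. Our algebras are graded-commutative, connected, and finite-dimensional in each degree. Modules are graded and bounded below, and submodules and ideals are homogeneous. We write $R^+$ for the ideal of positive-degree elements of $R$.

The Poincar\'e series of a graded vector space $M$ is denoted $P(M)$. For a bigraded vector space we use the total degree. We write $f \preceq g$ when each coefficient of $f$ is at most the corresponding coefficient of $g$.

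\subsection{Comodules and the cobar complex.}

A \emph{Hopf algebroid} $(R,\Gamma)$ is a cogroupoid object in algebras. In particular it has structure maps
\[ \eta_L, \eta_R: R \ra \Gamma, \qquad \epsilon: \Gamma \ra R, \qquad \Delta: \Gamma \ra \Gamma \otimes_R \Gamma, \]
where $R$ acts on the left of $\Gamma$ by $\eta_L$ and on the right by $\eta_R$. We will always assume that $\Gamma$ is free of finite rank as a left $R$-module.

A \emph{comodule} is a right $R$-module $M$ with an $R$-linear, counital and coassociative map $\psi: M \to M \otimes_R \Gamma$. The ring $R$ is a comodule with $\psi = \eta_R$. For any right $R$-module $L$ there is an \emph{extended} comodule $L \otimes_R \Gamma$, with $\psi = 1 \otimes \Delta$. The coaction of $M$ is itself a map of comodules from $M$ to the extended comodule on $M$.

The \emph{cobar complex} of $M$ has terms
\[ C^s(M) = M \otimes_R \Gamma^{\otimes_R s}. \]
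Its differential is the alternating sum of $s+2$ maps, which apply $\psi$, apply $\Delta$ to one copy of $\Gamma$, or insert $1$ at the right. We denote its cohomology by $H^{s,j}(\Gamma;M)$, where $j$ is the internal degree.

\begin{prop}[{\cite[A1.1, A1.2]{ravenel}}]\label{prop:comodules}
Comodules form an abelian category, in which kernels and cokernels are those of the underlying modules. A short exact sequence of comodules gives a long exact sequence in cohomology. The cohomology of an extended comodule $L \otimes_R \Gamma$ is the subspace $L \otimes 1$ when $s = 0$, and vanishes when $s > 0$.
\end{prop}

As a result, any resolution of $M$ by extended comodules may be used to compute its cohomology.

When $R = k$, a Hopf algebroid is a Hopf algebra $\Sigma$. Here it is convenient to use left comodules $N$. Their cobar complex has terms $\Sigma^{\otimes s} \otimes N$, and its cohomology is $\Cotor_\Sigma(k,N)$. Again, for $N = \Sigma \otimes W$ the cohomology is $1 \otimes W$, concentrated at $s = 0$.

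\subsection{The cohomology of a finite Hopf algebra.}

\begin{thm}[{Hopf, Borel; see \cite[\S 7]{milnor_moore}}]\label{thm:borel}
Let $\Sigma$ be a finite-dimensional, connected, graded-commutative Hopf algebra over $k$. As an algebra, $\Sigma$ is a tensor product of exterior algebras $\Lambda(x)$ with $|x|$ odd, and truncated polynomial algebras $k[z]/z^{p^e}$. If $k = \Q$ there are no factors of the second kind. If $p$ is odd then each $|z|$ is even.
\end{thm}

\begin{df}
The \emph{length} $\ell(\Sigma)$ is the number of prime factors of $\dim \Sigma$, counted with multiplicity. So each $\Lambda(x)$ contributes $1$, and each $k[z]/z^{p^e}$ contributes $e$.
\end{df}

The next estimate comes from the filtration used by May in \cite{may}.

\begin{prop}\label{prop:cotor_growth}
The series $P(\Cotor_\Sigma(k,k))$ converges for $0 < t < 1$, and on this interval it is at most a constant multiple of $(1-t)^{-\ell(\Sigma)}$.
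\end{prop}

\begin{proof}
Filter $\Sigma$ by the powers of $\Sigma^+$. The coproduct preserves this filtration, so each term of the cobar complex gets a finite filtration, and the associated graded complex is the cobar complex of $\gr \Sigma$. Therefore
\[ P(\Cotor_\Sigma(k,k)) \preceq P(\Cotor_{\gr \Sigma}(k,k)). \]
The relations in Theorem \ref{thm:borel} are homogeneous with respect to word length, so $\gr \Sigma$ has the same presentation as $\Sigma$. Its generators have filtration one, and so they are primitive.

For each generator $z$ of height $p^e$ and each $0 \leq i < e$, the element $w = z^{p^i}$ is also primitive, and $1,w,\ldots,w^{p-1}$ span a subcoalgebra of $\gr \Sigma$. Together with the $\Lambda(x)$, this gives $\ell(\Sigma)$ subcoalgebras. The multiplication map from their tensor product to $\gr \Sigma$ is an isomorphism of coalgebras.

The dual algebras of these factors are $k[u]/u^p$ and $\Lambda(u)$. If $u$ has degree $m$, the usual periodic resolutions show that their Ext groups have Poincar\'e series
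\[ \frac{1 + t^{m+1}}{1 - t^{pm+2}} \qquad \textup{and} \qquad \frac{1}{1 - t^{m+1}}. \]
Each of these is at most $2/(1-t)$ on the unit interval, and the K\"unneth theorem finishes the proof.
\end{proof}

\section{The Hopf algebra of a fibration.}\label{sec:fibration}

In this section we fix a fibration of connected spaces of CW homotopy type
\[ X \overset{i}\ra Y \overset{\pi}\ra B, \]
such that $H^*(X)$ is finite-dimensional and $H^*(Y)$ is finite-dimensional in each degree. We abbreviate
\[ H = H^*(X), \qquad R = H^*(Y), \qquad \Rbar = i^*(R) \subseteq H, \qquad \Sigma = H \otimes_R k. \]

\subsection{The diagonal Leray--Hirsch condition.}

Let $Y_s$ be the fiber product over $B$ of $s+1$ copies of $Y$. The two projections
\[ p_0, p_1: Y_1 = Y \times_B Y \ra Y \]
are fibrations with fiber $X$, and exchanging the factors takes one to the other. The diagonal is a section of both.

\begin{df}\label{df:dlh}
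The fibration $\pi$ is \emph{diagonally Leray--Hirsch} if the restriction from $H^*(Y_1)$ to the cohomology of the fiber of $p_0$ is surjective.
\end{df}

This is much weaker than asking for $i^*$ to be surjective. For instance, it holds for every principal bundle, since then $p_0$ is trivial. For the rest of the section we assume that $\pi$ is diagonally Leray--Hirsch, and we set
\[ \Gamma = H^*(Y_1), \qquad \eta_L = p_0^*, \qquad \eta_R = p_1^*. \]

Choose classes in $\Gamma$ that restrict to a basis of $H$. By the Leray--Hirsch theorem they form a basis of $\Gamma$ as a left $R$-module, and they continue to form a basis after pulling back $p_0$. So for any map $W \to Y$ the natural map
\begin{equation}\label{eq:kunneth}
H^*(W) \otimes_R \Gamma \ra H^*(W \times_B Y)
\end{equation}
is an isomorphism. Taking $W$ to be the basepoint identifies $H$ with $k \otimes_R \Gamma$. The resulting quotient map $\Gamma \to H$ takes $\eta_L$ to the augmentation of $R$, and takes $\eta_R$ to $i^*$.

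\begin{prop}\label{prop:descent}
The pair $(R,\Gamma)$ is a Hopf algebroid, and
\[ P(H^*(B)) \preceq P(H^{*,*}(\Gamma;R)). \]
\end{prop}

\begin{proof}
The simplicial space $Y_\bullet$ is the nerve of a groupoid with objects $Y$ and arrows $Y_1$. By \eqref{eq:kunneth} and induction,
\[ H^*(Y_s) \cong \Gamma^{\otimes_R s}. \]
So the structure maps of the groupoid make $(R,\Gamma)$ into a Hopf algebroid, and the cochain complex of the cosimplicial vector space $H^*(Y_\bullet)$ is the cobar complex of $R$.

Homotopy colimits of spaces over $B$ commute with passage to homotopy fibers. The homotopy fiber of the map from the fat realization $\|Y_\bullet\|$ to $B$ is therefore $\|X^{\bullet+1}\|$, and this is contractible because a point of $X$ gives an extra degeneracy. Filtering $\|Y_\bullet\|$ by skeleta, as in \cite{segal}, we get a first-quadrant spectral sequence
\[ E_2^{s,j} = H^{s,j}(\Gamma;R) \Rightarrow H^{s+j}(B). \]
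The inequality follows.
\end{proof}

\subsection{A structure theorem for the cohomology of the fiber.}

\begin{prop}\label{prop:free}
$H$ is a free $\Rbar$-module. Any homogeneous lift of a basis of $\Sigma$ is a basis.
\end{prop}

\begin{proof}
The fiber of $Y_1 \to B$ is $X \times X$. It is the pullback of $p_0$ along $i$, and it is also the pullback of $p_1$ along $i$. Applying \eqref{eq:kunneth} and its mirror image, we get isomorphisms of $\Gamma$-algebras
\[ H \otimes_{R,\eta_L} \Gamma \cong H^*(X \times X) \cong H \otimes_{R,\eta_R} \Gamma. \]
Now we change base along the quotient map $\Gamma \to H$. Since $\eta_L$ becomes the augmentation and $\eta_R$ becomes $i^*$, the result is
\begin{equation}\label{eq:shear}
\Sigma \otimes_k H \cong H \otimes_{\Rbar} H.
\end{equation}

Let $e_1,\ldots,e_n \in H$ be homogeneous lifts of a basis of $\Sigma$. By Nakayama's lemma they generate $H$ over $\Rbar$. So the map
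\[ H^{\oplus n} \ra H \otimes_{\Rbar} H, \qquad (h_1,\ldots,h_n) \mapsto \sum_j e_j \otimes h_j \]
is surjective. By \eqref{eq:shear} its source and target have the same finite dimension, so it is also injective. Now suppose $\sum e_j a_j = 0$ with $a_j \in \Rbar$. Then
\[ \sum_j e_j \otimes a_j = \Big( \sum_j e_j a_j \Big) \otimes 1 = 0, \]
and therefore every $a_j$ is zero.
\end{proof}

Next we give $\Sigma$ its coproduct. Observe that $\Sigma = k \otimes_R \Gamma \otimes_R k$, and consider the map of algebras
\[ \Gamma \overset\Delta\ra \Gamma \otimes_R \Gamma \ra (k \otimes_R \Gamma \otimes_R k) \otimes_k (k \otimes_R \Gamma) = \Sigma \otimes H. \]
It sends $\eta_L(R^+)$ to zero, so it descends to a map of algebras
\[ \lambda: H \ra \Sigma \otimes H. \]
Since $\Delta\eta_R(a) = 1 \otimes \eta_R(a)$, we have
\begin{equation}\label{eq:coinvariant}
\lambda(a) = 1 \otimes a \qquad \textup{for all } a \in \Rbar.
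\end{equation}
So $\lambda$ descends once more, to a map $\Sigma \to \Sigma \otimes \Sigma$. The coassociativity and counit identities for $\Delta$ pass to all of these quotients. They say that $\Sigma$ is a connected Hopf algebra, that $\lambda$ makes $H$ into a left $\Sigma$-comodule, and that $\lambda$ is a map of $\Gamma$-comodules. In the last statement, $H$ and $\Sigma \otimes H$ are regarded as the extended comodules on $k$ and $\Sigma$, with $R^+$ acting by zero on both.

The following is a form of the comodule algebra theorem of Milnor and Moore \cite[\S 4]{milnor_moore}.

\begin{prop}\label{prop:cofree}
There is an isomorphism of left $\Sigma$-comodules $H \cong \Sigma \otimes \Rbar$ that sends each $a \in \Rbar$ to $1 \otimes a$.
\end{prop}

\begin{proof}
Choose a basis as in Proposition \ref{prop:free} with $e_1 = 1$, and let $\rho: H \to \Rbar$ take the coefficient of $e_1$. Define
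\[ \kappa = (1 \otimes \rho) \circ \lambda: H \ra \Sigma \otimes \Rbar. \]
By coassociativity this is a map of $\Sigma$-comodules. By \eqref{eq:coinvariant} it is right $\Rbar$-linear and sends $a$ to $1 \otimes a$. Modulo $\Rbar^+$, the map $\rho$ becomes the counit of $\Sigma$, and so $\kappa$ becomes the identity of $\Sigma$. Thus $\kappa$ is surjective by Nakayama's lemma. Its source and target have the same dimension by Proposition \ref{prop:free}.
\end{proof}

\subsection{Change of rings and the growth of the base.}

The map $i^*: R \to H$ is the composite of $\eta_R: R \to \Gamma$ with the quotient $\Gamma \to k \otimes_R \Gamma$, so it is a map of comodules. Therefore its kernel $I$ and its image $\Rbar \cong R/I$ are comodules. We will compute the cohomology of $\Rbar$, and then show that $R$ is built out of copies of $\Rbar$.

\begin{prop}\label{prop:change_of_rings}
There is an isomorphism of bigraded vector spaces
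\[ H^{*,*}(\Gamma;\Rbar) \cong \Cotor_\Sigma(k,k). \]
\end{prop}

\begin{proof}
By Proposition \ref{prop:cofree}, the cobar complex of the $\Sigma$-comodule $H$ gives an exact sequence
\[ 0 \ra \Rbar \ra H \ra \Sigma \otimes H \ra \Sigma^{\otimes 2} \otimes H \ra \ldots \]
The term $\Sigma^{\otimes s} \otimes H$ is the extended $\Gamma$-comodule on $\Sigma^{\otimes s}$. Each differential is an alternating sum of $1 \otimes \lambda$ and maps that are the identity on $H$, so it is a map of $\Gamma$-comodules. By Proposition \ref{prop:comodules}, the cohomology of $\Rbar$ is computed by the subcomplex with terms $\Sigma^{\otimes s} \otimes 1$. Since $\lambda(1) = 1 \otimes 1$, this is the cobar complex of the $\Sigma$-comodule $k$.
\end{proof}

\begin{lem}\label{lem:simple}
Every simple comodule is a shift of $\Rbar$.
\end{lem}

\begin{proof}
We first observe that every proper subcomodule $J \subset R$ lies in $I$. Indeed, $J$ is a proper ideal, so $J \subseteq R^+$, and to say it is a subcomodule means that
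\[ \eta_R(J) \subseteq \eta_L(J)\Gamma. \]
The right-hand side maps to zero in $H$, so $i^*(J) = 0$.

Now let $M$ be simple, and let $m$ be a nonzero element of lowest degree. In that degree every element of $M \otimes_R \Gamma$ has the form $m' \otimes 1$, and the counit identity forces $\psi(m) = m \otimes 1$. It follows that $a \mapsto ma$ is a nonzero map of comodules from a shift of $R$ to $M$. It is surjective because $M$ is simple, so $M$ is a shift of $R/J$ for some proper subcomodule $J$. Then $R/J$ is simple and has the nonzero quotient $R/I$, so $J = I$.
\end{proof}

We can now collect the results of this section.

\begin{thm}\label{thm:fibration}
If $\pi$ is diagonally Leray--Hirsch, then $H^*(X)$ is free over the image of $H^*(Y)$, the quotient $\Sigma = H^*(X) \otimes_{H^*(Y)} k$ is a Hopf algebra, and
\[ P(H^*(B)) \preceq P(H^*(Y)) \cdot P(\Cotor_\Sigma(k,k)). \]
\end{thm}

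\begin{proof}
Only the inequality remains. By Proposition \ref{prop:descent}, it suffices to prove it with $P(H^{*,*}(\Gamma;R))$ on the left.

Suppose first that $M$ is a finite-dimensional comodule, concentrated in nonnegative degrees. By Lemma \ref{lem:simple}, it has a composition series whose factors are shifts of $\Rbar$, say by $n_1,\ldots,n_c$. Because $P(\Rbar)$ has constant term $1$,
\[ \sum_j t^{n_j} \preceq \sum_j t^{n_j} P(\Rbar) = P(M). \]
The long exact sequences and Proposition \ref{prop:change_of_rings} then give
\begin{equation}\label{eq:finite_comodule}
P(H^{*,*}(\Gamma;M)) \preceq P(M) \cdot P(\Cotor_\Sigma(k,k)).
\end{equation}

Since $R$ may be infinite-dimensional, we approximate it by finite quotients. Fix $n \geq 0$, and let $J_n$ be the kernel of the map of comodules
\[ R \overset{\eta_R}\ra \Gamma \ra (R/R^{>n}) \otimes_R \Gamma. \]
The target is finite-dimensional, and so $R/J_n$ is as well. Composing with $1 \otimes \epsilon$ gives the projection $R \to R/R^{>n}$, so $J_n$ is concentrated in degrees above $n$. Therefore the cobar complexes of $R$ and $R/J_n$ agree in internal degrees at most $n$. Applying \eqref{eq:finite_comodule} to $R/J_n$ proves the desired inequality for the coefficients of $1,t,\ldots,t^n$, and $n$ was arbitrary.
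\end{proof}

\begin{rmk}
When $\pi$ is the universal bundle of a compact connected Lie group $K$, we have $R = k$ and $\Sigma = H^*(K)$. The theorem then reduces to the estimate given by the bar spectral sequence for $H^*(BK)$. In general, $\Sigma$ plays the role of the cohomology of a structure group, though no such group has to exist.
\end{rmk}

\section{Applications to group actions.}\label{sec:actions}

We return to the notation $G$, $k$, $r$, $X$ and $d$ of the introduction, and take $\pi$ to be the Borel fibration $X_{hG} \to BG$. Then $Y_1$ is the Borel construction of $X \times X$ with the diagonal action.

\subsection{The rank inequality.}

\begin{thm}\label{thm:rank}
Suppose that the Borel fibration is diagonally Leray--Hirsch. Then $H^*(X)$ is free over the image of $H^*_G(X)$, and $\Sigma$ is a Hopf algebra of length at least $r-d$. In particular $\dim H^*(X) \geq 2^{r-d}$.
\end{thm}

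\begin{proof}
If $K \leq G$ is a closed subgroup of rank $c$, then $P(H^*(BK))$ is $(1-t)^{-c}$ in the finite case and $(1-t^2)^{-c}$ in the torus case. By induction over the cells $G/K \times D^n$ of $X$,
\[ P(H^*_G(X)) \preceq \sum_{\textup{cells}} t^n P(H^*(BK)). \]
The sum is finite. So $H^*_G(X)$ is finite-dimensional in each degree, and for $0 < t < 1$ its Poincar\'e series is at most a constant multiple of $(1-t)^{-d}$.

Theorem \ref{thm:fibration} now applies. Combining it with Proposition \ref{prop:cotor_growth}, we find a constant $C$ such that
\[ (1-t)^{-r} \leq C (1-t)^{-d - \ell(\Sigma)} \qquad \textup{for } 0 < t < 1. \]
Letting $t$ tend to $1$ gives $r \leq d + \ell(\Sigma)$. Finally $\dim H^*(X) \geq \dim \Sigma \geq 2^{\ell(\Sigma)}$.
\end{proof}

\begin{rmk}
We used the finite cell structure only to know that $H^*(X)$ is finite-dimensional and to bound $P(H^*_G(X))$. So the theorem also holds for a free action of $(\Z/p)^r$ on any connected, finite-dimensional complex with finite-dimensional cohomology, since $P(H^*_G(X))$ is then a polynomial.
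\end{rmk}

Theorems \ref{intro_main} and \ref{intro_rings} follow from Theorem \ref{thm:rank} and the next proposition. The use of derivations to force a Serre spectral sequence to collapse is classical, see \cite{blanchard} and \cite{meier}. The point here is that the diagonal section allows us to ignore the derivations that hit the unit.

\begin{prop}\label{prop:recognition}
Suppose that $G$ acts trivially on $H = H^*(X)$. If the action is transgressive, or $H$ satisfies either condition of Theorem \ref{intro_rings}, then the Borel fibration is diagonally Leray--Hirsch.
\end{prop}

\begin{proof}
The fibration $p_0$ is pulled back from $\pi$, so its Serre spectral sequence has $E_2 = R \otimes H$. Since $p_0$ has a section, no nonzero differential lands in the bottom row.

Suppose that $x \in H^n$ is transgressive for $\pi$. By naturality the differentials $d_2,\ldots,d_n$ vanish on $x$ in the spectral sequence of $p_0$. The next one lands in the bottom row, so it vanishes too, and $x$ is in the image of $\Gamma \to H$. This image is closed under products and Steenrod operations. So if the action is transgressive, the image is all of $H$. Classes of lowest positive degree are automatically transgressive, so this also takes care of condition (1).

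Now assume condition (2), and suppose by induction that $E_j = E_2$ for some $j \geq 2$. Pick a basis $\{a_\nu\}$ of $R^j$ and write
\[ d_j(1 \otimes x) = \sum_\nu a_\nu \otimes \theta_\nu(x). \]
The Leibniz rule for $d_j$ says that each $\theta_\nu$ is a graded derivation of $H$ of degree $1-j$. Its image lies in $H^{>0}$, because $d_j$ does not hit the bottom row. So each $\theta_\nu$ is zero. As $d_j$ also vanishes on $R$, it is zero. Therefore the spectral sequence collapses, and $\Gamma \to H$ is surjective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro_polynomial}]
By freeness, $P(H) = P(\Rbar) P(\Sigma)$. By Theorem \ref{thm:borel}, $P(\Sigma)$ is a product of $\ell(\Sigma)$ polynomials of the stated forms, since
\[ P(k[z]/z^{p^e}) = \prod_{i=0}^{e-1} \left( 1 + t^{p^i|z|} + \ldots + t^{(p-1)p^i|z|} \right). \]
If $\dim H = 2^{r-d}$, then the inequalities $\dim H \geq \dim \Sigma \geq 2^{\ell(\Sigma)} \geq 2^{r-d}$ are all equalities. So $H = \Sigma$, and since $p$ is odd, all of its factors are exterior.
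\end{proof}

\begin{proof}[Proof of Corollary \ref{intro_spheres}]
The algebra $\Sigma$ is a quotient of $H$, so its indecomposables in odd degrees have dimension at most $q$. Thus it has at most $q$ exterior factors. Its dimension divides $\dim H$, which is a power of $2$, so it has no truncated polynomial factors. Therefore $r - d \leq \ell(\Sigma) \leq q$.
\end{proof}

\subsection{Examples.}

We end with some cases in which the only assumption on the action is that it is trivial on cohomology.

\begin{prop}
Let $p$ and $n$ be odd, and suppose that $X$ has the mod $p$ cohomology ring of
\[ (S^n)^q \times S^{m_1} \times \ldots \times S^{m_l}, \]
where each $m_j$ is even and greater than $n$. Then $r - d \leq q$ for every action of $(\Z/p)^r$ that is trivial on $H^*(X)$.
\end{prop}

\begin{proof}
Let $\theta$ be a derivation of negative degree with image in $H^{>0}$. It vanishes in degree $n$, which is at or below the lowest positive degree of $H$. If $x$ is one of the even generators, then $2x\,\theta(x) = \theta(x^2) = 0$. The annihilator of $x$ is the ideal generated by $x$, and $\theta(x)$ has smaller degree than $x$, so $\theta(x) = 0$. So Theorem \ref{intro_rings} applies, and we conclude as in the proof of Corollary \ref{intro_spheres}.
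\end{proof}

The next argument is Blanchard's \cite{blanchard}. With $k = \Q$ and $d = 0$ it recovers the theorem of Allday and Puppe mentioned in the introduction.

\begin{prop}
Suppose that $H = H^*(X)$ satisfies Poincar\'e duality in dimension $2m$, and that there is a class $\omega \in H^2$ for which every map $\omega^j: H^{m-j} \to H^{m+j}$ is an isomorphism. Suppose also that $H^1 = 0$ or that $m \neq 0$ in $k$. Then $H$ satisfies condition (2) of Theorem \ref{intro_rings}.
\end{prop}

\begin{proof}
Let $\theta$ be a derivation of degree $-e < 0$ with image in $H^{>0}$. Then $\theta$ vanishes on $H^1$. It also vanishes on $\omega$, unless $e = 1$ and $H^1 \neq 0$. In that case, for each $b \in H^1$ we apply $\theta$ to the relation $b\,\omega^m = 0$ and get
\[ m\, b\, \omega^{m-1} \theta(\omega) = 0. \]
By Poincar\'e duality $\omega^{m-1}\theta(\omega) = 0$, and so once again $\theta(\omega) = 0$.

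By the Lefschetz decomposition, $H$ is generated by $\omega$ and the classes $x \in H^j$ with $j \leq m$ and $\omega^{m-j+1} x = 0$. For such a class we have $\omega^{m-j+1}\theta(x) = 0$. But $\omega^{m-j+e}$ is injective on $H^{j-e}$, so $\theta(x) = 0$.
\end{proof}

\begin{rmk}
The bound $r - d \leq \ell(\Sigma)$ can be sharp when \eqref{eq:hc} is very far from it. Let $M$ be the complement of an essential central complex hyperplane arrangement with $c$ irreducible factors. Its cohomology is torsion-free and generated in degree one \cite{orlik_terao}, and its Poincar\'e polynomial vanishes to order exactly $c$ at $t = -1$ \cite{crapo}. Suppose $p$ is odd and $(\Z/p)^r$ acts on a finite complex $X \simeq M$, trivially on cohomology. Then $\Sigma$ is exterior on classes of degree one, so $(1+t)^{\ell(\Sigma)}$ divides $P(H)$, and $r - d \leq c$. This is attained by the $p$-torsion in the torus that rescales the $c$ factors.
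\end{rmk}

\begin{rmk}
The truncated polynomial factors are also needed, with the full weight that we have given them. The Heisenberg representation gives an action of $(\Z/p)^{2e}$ on $\C P^{p^e-1}$. A subgroup has a fixed point precisely when it is isotropic for the commutator pairing, so $r - d = e$. The cohomology $k[z]/z^{p^e}$ is generated in degree two, so Theorem \ref{intro_rings} applies. It forces $\Sigma = H$, which has length exactly $e$.
\end{rmk}

\begin{rmk}\label{rmk:limits}
Some hypothesis beyond triviality on cohomology is necessary for the structure theorem. The moment-angle manifold of the pentagon is a connected sum of five copies of $S^3 \times S^4$, and it carries a free action of $(S^1)^3$ \cite{buchstaber_panov}. So $(\Z/p)^3$ acts freely on it, and trivially on its cohomology. The total Betti number is $12$, which is consistent with \eqref{eq:hc}. But when $p \geq 5$ it has no divisor $2^a p^b$ with $a + b \geq 3$, so this action is not diagonally Leray--Hirsch. Our method says nothing about actions of this kind.
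\end{rmk}

\end{document}
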